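\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}^{d}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\qu}{\bar{q}}
\newcommand{\qd}{\underline{q}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}

\begin{document}

\title{Estimates of tempered stable densities\\ by two truncations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of P.~Sztonyk's upper estimate for the densities of
symmetric tempered stable semigroups with possibly singular L\'evy measures.
One Fourier estimate, applied at two truncation radii, replaces the moment
bounds, the gradient bounds and the induction over convolution powers of the
earlier proofs.
\end{abstract}

\section{Introduction and main results}\label{sec:intro}

Fix $d\geq 1$ and a symmetric L\'evy measure $\nu$ on $\R$. For $t>0$ let
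$P_t$ be the probability measure whose Fourier transform is
$e^{-t\Phi(\xi)}$, with
\[
  \Phi(\xi)=\int\bigl(1-\cos(\xi\cdot y)\bigr)\,\nu(dy).
\]
Our standing hypothesis is that, for some $\alpha\in(0,2)$ and $c>0$,
\begin{equation}\label{eq:Phi}
  \Phi(\xi)\geq c|\xi|^\alpha,\qquad |\xi|>1 .
\end{equation}
By Fourier inversion $P_t$ then has a bounded smooth density $p_t$.

The model case is the stable one, $\nu(ds\,d\theta)=s^{-1-\alpha}ds\,\mu(d\theta)$
in polar coordinates, with $\mu$ a finite measure on the unit sphere $\sph$.
Here the decay of $p_1$ depends on how concentrated $\mu$ is. W.~E.~Pruitt and
S.~J.~Taylor \cite{PT} proved the bound $c(1+|x|)^{-\alpha-1}$ for general
$\mu$, and P.~G{\l}owacki and W.~Hebisch \cite{GH} the bound
$c(1+|x|)^{-\alpha-d}$ for $\mu$ with a bounded density. The intermediate
exponents were found by T.~Watanabe \cite{W} and by K.~Bogdan and P.~Sztonyk
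\cite{BS}. Sztonyk then extended these bounds to tempered L\'evy measures.
Our aim is a simple proof of his main result, \cite[Theorem~1]{S10}, which
reads as follows.

\begin{theorem}\label{th:upper}
Let $\gamma\in[1,d]$, let $\mu$ be a finite measure on $\sph$, and let
$\qu:(0,\infty)\to(0,\infty)$ be bounded and nonincreasing. Suppose that
\begin{gather}
  \nu(A)\leq\int_{\sph}\int_0^\infty
     \ind{A}(s\theta)\,s^{-1-\alpha}\qu(s)\,ds\,\mu(d\theta),
     \qquad A\subset\R \text{ Borel},\label{eq:nu}\\
  \qu(s)\leq K\qu(2s),\qquad s>0,\label{eq:doubling}\\
  \mu(B(\theta,r)\cap\sph)\leq c\,r^{\gamma-1},
     \qquad\theta\in\sph,\ r<1/2.\label{eq:mu}
\end{gather}
Then, for $x\in\R$ and $t\in(0,1)$,
\begin{equation}\label{eq:upper}
\begin{split}
  p_t(x)&\leq C\min\Bigl(t^{-d/\alpha},\
     t^{1+\frac{\gamma-d}{\alpha}}|x|^{-\alpha-\gamma}\qu(|x|)\Bigr)\\
  &\approx t^{-d/\alpha}\bigl(1+t^{-1/\alpha}|x|\bigr)^{-\alpha-\gamma}\qu(|x|).
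\end{split}
\end{equation}
\end{theorem}

Whenever \eqref{eq:doubling} is assumed, we fix $\eta\geq0$ such that
\begin{equation}\label{eq:eta}
  \qu(s)\leq c\,(u/s)^{\eta}\,\qu(u),\qquad 0<s\leq u .
\end{equation}
Iterating \eqref{eq:doubling} shows that $\eta=\log_2K$ and $c=K$ will do.

The three companion results of \cite{S10} take little extra work, so we
include them under their original numbers. The first is the lower bound.

\begin{theorem}\label{th:lower}
Let $\gamma\in[1,d]$, $A\subset\R$ and $\qd:(0,\infty)\to(0,\infty)$ satisfy
\begin{equation}\label{eq:nubelow}
  \nu(B(x,r))\geq c\,r^\gamma|x|^{-\alpha-\gamma}\qd(|x|),\qquad x\in A,\ r>0,
\end{equation}
and suppose that $\nu(B(0,r)^c)\leq c\,r^{-\alpha}$ for $r\in(0,1)$. Then
\[
  p_t(x)\geq C\min\Bigl(t^{-d/\alpha},\
     t^{1+\frac{\gamma-d}{\alpha}}|x|^{-\alpha-\gamma}\qd(|x|)\Bigr),
  \qquad x\in A,\ t\in(0,1).
\]
\end{theorem}

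The other two concern large times.

\begin{theorem}\label{th:upperlarge}
In addition to the hypotheses of Theorem \ref{th:upper}, suppose that for some
$\beta\in[\alpha,2]$ we have
$\int_1^\infty s^{\beta-\alpha-1}\qu(s)\,ds<\infty$ and
\begin{equation}\label{eq:Phismall}
  \Phi(\xi)\geq c|\xi|^\beta,\qquad|\xi|\leq1 .
\end{equation}
Then, for $m\geq\alpha$, $x\in\R$ and $t>1$,
\begin{equation}\label{eq:large1}
  p_t(x)\leq C(m)\,t^{-d/\beta}\min\Bigl(1,\
     t^{1+\frac{\gamma}{\beta}}|x|^{-\alpha-\gamma}\qu(|x|)
     +\bigl(t^{-1/\beta}|x|\bigr)^{-m}\Bigr).
\end{equation}
In particular,
\begin{equation}\label{eq:large2}
  p_t(x)\leq C\min\Bigl(t^{-d/\beta},\
     t^{1+\frac{\eta+\gamma-d}{\beta}}|x|^{-\alpha-\gamma}\qu(|x|)\Bigr).
\end{equation}
\end{theorem}

\begin{theorem}\label{th:lowerlarge}
Suppose that \eqref{eq:nubelow} holds and that, for some $\beta\in[\alpha,2]$,
$\Phi(\xi)\approx|\xi|^\beta$ for $|\xi|\leq1$. Then
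\[
  p_t(x)\geq C\min\Bigl(t^{-d/\beta},\
     t^{1+\frac{\gamma-d}{\beta}}|x|^{-\alpha-\gamma}\qd(|x|)\Bigr),
  \qquad x\in A,\ t>1.
\]
\end{theorem}

Theorem 3 of \cite{S10} asserts \eqref{eq:large2} without $\eta$ in the
exponent. That statement is false (see Section \ref{sec:tempered}). Sztonyk
pointed out the error in the introduction of \cite{S11}, and
\eqref{eq:large2} is the correction given there.

Let us compare the argument with earlier ones. The proof in \cite{S10}, which
builds on J.~Picard \cite{Pi} and on \cite{BS}, cuts $\nu$ at the radius
$h=t^{1/\alpha}$. For the small jumps it bounds all moments and converts them
to a pointwise bound by a gradient estimate. For the large jumps it estimates
every convolution power of the L\'evy measure on balls, by induction. The
later proofs of Sztonyk \cite{S11} and of K.~Kaleta and Sztonyk \cite{KS15}
use tails in place of moments and have a shorter induction, but they follow
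the same plan; see also \cite{KS17,GS}. These papers also treat nonsymmetric
and exponentially tempered measures, and \cite{S11,KS15} have a
superexponential remainder in place of the last term of \eqref{eq:large1}.
We do not pursue those extensions.

We cut $\nu$ instead at a radius $r$ proportional to $|x|$. Let
$\tilde p^{\,r}_t$ be the density produced by the jumps shorter than $r$, and
let $\bar\nu_r$ be the rest of $\nu$. Then
\begin{equation}\label{eq:onejump}
  p_t\leq\tilde p^{\,r}_t+t\,\bar\nu_r*p_t .
\end{equation}
If $\bar\nu_r$ has a bounded density, as it does for $\gamma=d$, the
convolution is at most the supremum of that density. This is the argument of
M.~T.~Barlow, A.~Grigor'yan and T.~Kumagai \cite[Section~3]{BGK}, based on
Meyer's construction; see also \cite{CK}. For random walks the same splitting
underlies the Fuk--Nagaev inequalities and their local versions \cite{CD,Be}.
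What we add is that a singular $\bar\nu_r$ needs no further tool. The density
$p_t$ is an average of translates of $\tilde p^{\,2h}_t$, so a single estimate
of truncated densities, used at the radii $r$ and $2h$, controls both terms of
\eqref{eq:onejump}. That estimate comes from classical exponential tilting, in
the Fourier form used by V.~Knopova and R.~L.~Schilling
\cite[Theorem~6]{KnS}, and we prove it in full.

Section \ref{sec:local} treats $\tilde p^{\,r}_t$, and Section
\ref{sec:bounded} treats \eqref{eq:onejump}. The theorems are deduced in
Section \ref{sec:proofs}, and Section \ref{sec:tempered} contains an example.

The letters $c,C$ stand for positive constants that may vary from line to
line. They depend only on the data in the hypotheses, and on $m$ where this is
shown, but never on $t$, $x$ or the radii $h,r,\rho$. The sign $\approx$ means
comparability up to such constants. At $x=0$ each minimum above equals its
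first entry, and $\qu(0)$ means $\qu(0+)$. The total mass of a measure
$\lambda$ is $|\lambda|$.

\section{Local part}\label{sec:local}

For $r>0$ put
\[
  \bar\nu_r=\ind{B(0,r)^c}\,\nu,\qquad
  H(r)=\int\min\bigl(1,|y|^2/r^2\bigr)\,\nu(dy).
\]
Define $\tilde P^{\,r}_t$ like $P_t$, with $\nu-\bar\nu_r$ in place of $\nu$.
Its Fourier transform is at most $e^{2t|\bar\nu_r|-t\Phi}$, so it has a
bounded continuous density $\tilde p^{\,r}_t$. We shall use the
L\'evy--Khinchin formula for complex arguments \cite[Theorem~25.17]{Sato}.
For the symmetric, boundedly supported measure $\nu-\bar\nu_r$ it says that
\begin{equation}\label{eq:LK}
  \int e^{w\cdot z}\,\tilde p^{\,r}_t(z)\,dz
  =\exp\Bigl(t\int_{|y|<r}\bigl(\cosh(w\cdot y)-1\bigr)\,\nu(dy)\Bigr),
  \qquad w\in\mathbb{C}^d,
\end{equation}
where the integral on the left converges absolutely.

In this section and the next we fix $t>0$ and $h>0$ such that
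\begin{align}
  t\Phi(\xi)&\geq c\,|h\xi|^\alpha, && |h\xi|\geq1,\label{eq:S1}\\
  tH(r)&\leq C\,(h/r)^\alpha, && r\geq h.\label{eq:S2}
\end{align}
For Theorem \ref{th:upper} we shall take $h=t^{1/\alpha}$. Fourier inversion,
\eqref{eq:S1} and the substitution $u=h\xi$ give
\begin{equation}\label{eq:diag}
  p_t(x)\leq\int e^{-t\Phi(\xi)}\,d\xi\leq Ch^{-d},\qquad x\in\R .
\end{equation}

\begin{lemma}\label{lm:local}
For $r\geq h$ and $x\in\R$,
\[
  \tilde p^{\,r}_t(x)\leq Ch^{-d}\,(h/r)^{\alpha|x|/r}.
\]
\end{lemma}

\begin{proof}
Choose $a\in\R$ with $a\cdot x=|a||x|$ and $e^{|a|r}=(r/h)^\alpha$. Let $F$ be
the Fourier transform of the continuous integrable function
$z\mapsto e^{a\cdot z}\tilde p^{\,r}_t(z)$. For real $u,v$ we have
$\cosh u\cos v-1\leq(\cosh u-1)-(1-\cos v)$. Also, by the power series,
$\cosh(a\cdot y)-1\leq e^{|a|r}|y|^2/r^2$ for $|y|<r$. Hence \eqref{eq:LK}
with $w=a+i\xi$ gives
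\begin{align*}
  \log|F(\xi)|
  &=t\int_{|y|<r}\bigl(\cosh(a\cdot y)\cos(\xi\cdot y)-1\bigr)\,\nu(dy)\\
  &\leq te^{|a|r}\int_{|y|<r}\frac{|y|^2}{r^2}\,\nu(dy)
        +2t|\bar\nu_r|-t\Phi(\xi)\\
  &\leq 2(r/h)^\alpha\,tH(r)-t\Phi(\xi).
\end{align*}
Thus $|F|\leq Ce^{-t\Phi}$ by \eqref{eq:S2}. Fourier inversion and
\eqref{eq:diag} yield $e^{|a||x|}\tilde p^{\,r}_t(x)\leq Ch^{-d}$, which is
the claim.
\end{proof}

\section{Bounded part}\label{sec:bounded}

In this section we also assume the hypotheses of Theorem \ref{th:upper}. Put
$f(s)=s^{-\alpha-\gamma}\qu(s)$ and $\kappa=\alpha+\gamma+\eta$. The function
$f$ is decreasing, and by \eqref{eq:eta}
\begin{equation}\label{eq:f}
  f(s)\leq C(u/s)^\kappa f(u),\qquad 0<s\leq u .
\end{equation}
We first restate \eqref{eq:nu} and \eqref{eq:mu} in terms of balls (compare
\cite[Section~4]{S11}).

\begin{lemma}\label{lm:balls}
For $z\in\R$ and $r,\rho>0$ we have
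$\bar\nu_r(B(z,\rho))\leq C\rho^\gamma f(r)$.
\end{lemma}

\begin{proof}
Since $\mu$ is finite and $\gamma\geq1$, \eqref{eq:mu} extends to all radii.
For $s\geq r$ the set $E_s=\{\theta\in\sph: s\theta\in B(z,\rho)\}$ has
diameter at most $2\rho/r$, so $\mu(E_s)\leq C(\rho/r)^{\gamma-1}$. It is
empty unless $\bigl|s-|z|\bigr|<\rho$. By \eqref{eq:nu},
\[
  \bar\nu_r(B(z,\rho))\leq\int_r^\infty\mu(E_s)\,s^{-1-\alpha}\qu(s)\,ds
  \leq 2\rho\cdot C(\rho/r)^{\gamma-1}\,r^{-1-\alpha}\qu(r).\qedhere
\]
\end{proof}

Comparing Fourier transforms, we see that for every $r>0$
\begin{equation}\label{eq:factor}
  p_t=\tilde p^{\,r}_t*\bar P^{\,r}_t,\qquad\text{where}\quad
  \bar P^{\,r}_t=e^{-t|\bar\nu_r|}\sum_{n=0}^\infty\frac{t^n\,\bar\nu_r^{\,*n}}{n!}
\end{equation}
is a probability measure. The identity holds at every point, as both sides are
continuous. The next lemma uses it at two different radii.

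\begin{lemma}\label{lm:two}
For $r>0$ and $x\in\R$,
\[
  p_t(x)\leq\tilde p^{\,r}_t(x)+C\,t\,h^{\gamma-d}f(r).
\]
\end{lemma}

\begin{proof}
Since $1/n!\leq1/(n-1)!$ for $n\geq1$, we have
$\bar P^{\,r}_t\leq\delta_0+t\,\bar\nu_r*\bar P^{\,r}_t$. Convolving with
$\tilde p^{\,r}_t$ gives \eqref{eq:onejump}. By \eqref{eq:factor} at the
radius $2h$,
\[
  \bar\nu_r*p_t=\bigl(\bar\nu_r*\tilde p^{\,2h}_t\bigr)*\bar P^{\,2h}_t
  \leq\sup_{z\in\R}\int\tilde p^{\,2h}_t(z-y)\,\bar\nu_r(dy).
\]
On the shell $kh\leq|z-y|<(k+1)h$ the integrand is at most
$Ch^{-d}2^{-\alpha k/2}$, by Lemma \ref{lm:local}. By Lemma \ref{lm:balls} the
integral is therefore at most
\[
  Ch^{-d}\sum_{k=0}^\infty2^{-\alpha k/2}\bigl((k+1)h\bigr)^\gamma f(r)
  \leq Ch^{\gamma-d}f(r).\qedhere
\]
\end{proof}

\begin{corollary}\label{co:main}
For $m\geq\alpha$ and $x\in\R$,
\[
  p_t(x)\leq C(m)\,h^{-d}\min\bigl(1,\ th^\gamma f(|x|)+(h/|x|)^m\bigr).
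\]
\end{corollary}

\begin{proof}
Let $N=m/\alpha$. By \eqref{eq:diag} we need only prove the bound by the
second entry, and only for $|x|\geq Nh$. Take $r=|x|/N$ in Lemma
\ref{lm:two}. Then $\tilde p^{\,r}_t(x)\leq Ch^{-d}(Nh/|x|)^m$ by Lemma
\ref{lm:local}, and $f(r)\leq CN^\kappa f(|x|)$ by \eqref{eq:f}.
\end{proof}

\section{Proofs of main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{th:upper}]
Let $h=t^{1/\alpha}<1$. Then \eqref{eq:S1} follows from \eqref{eq:Phi}, and
\eqref{eq:S2} follows from
\[
  H(r)\leq|\mu|\,\|\qu\|_\infty\int_0^\infty
     \min(1,s^2/r^2)\,s^{-1-\alpha}\,ds=Cr^{-\alpha}.
\]
We have $th^\gamma f(h)=\qu(h)\geq\qu(1)$. Using the monotonicity of $f$ for
$|x|\leq h$ and \eqref{eq:f} for $|x|>h$, we get
\[
  th^\gamma f(|x|)\geq c\min\bigl(1,(h/|x|)^\kappa\bigr).
\]
So Corollary \ref{co:main} with $m=\kappa$ gives
$p_t(x)\leq Ch^{-d}\min(1,th^\gamma f(|x|))$, which is the inequality in
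\eqref{eq:upper}.

Finally, $\qu$ is bounded and $\qu\geq\qu(1)$ on $(0,1]$. Hence both
expressions on the right of \eqref{eq:upper} are comparable to $h^{-d}$ for
$|x|\leq h$, and to $h^{-d}(h/|x|)^{\alpha+\gamma}\qu(|x|)$ for $|x|>h$.
\end{proof}

The rest of this section concerns the companion results.

\begin{proof}[Proof of Theorem \ref{th:upperlarge}]
Let $h=t^{1/\beta}>1$. If $1/h\leq|\xi|\leq1$, then
$t\Phi(\xi)\geq c|h\xi|^\beta\geq c|h\xi|^\alpha$ by \eqref{eq:Phismall}. If
$|\xi|>1$, then $t\Phi(\xi)\geq ch^\beta|\xi|^\alpha\geq c|h\xi|^\alpha$ by
\eqref{eq:Phi}. This proves \eqref{eq:S1}. For $r\geq1$, \eqref{eq:nu} and the
integrability assumption on $\qu$ give
\[
  H(r)\leq r^{-\beta}\int\min\bigl(|y|^2,|y|^\beta\bigr)\,\nu(dy)\leq Cr^{-\beta},
\]
and \eqref{eq:S2} follows because $\beta\geq\alpha$. Now \eqref{eq:large1} is
Corollary \ref{co:main}.

By \eqref{eq:f} and monotonicity, $f(|x|)\geq c\min(1,|x|^{-\kappa})$. Since
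$th^{\gamma+\eta}\geq h^\kappa\geq1$, we get
$th^{\gamma+\eta}f(|x|)\geq c\min(1,(h/|x|)^\kappa)$. Thus \eqref{eq:large1}
with $m=\kappa$ implies \eqref{eq:large2}.
\end{proof}

For the lower bounds we keep the one-jump term of an exponential series, as in
\cite{S10}. Splitting off only a bounded amount of $t\nu$ makes the auxiliary
truncation parameter of that paper unnecessary.

\begin{lemma}\label{lm:lower}
Suppose that $t,h>0$ satisfy \eqref{eq:S1} and that $t\Phi(\xi)\leq C$ for
$|h\xi|\leq1$. Then there are constants $c,\delta>0$ such that
\[
  p_t(x)\geq c\,h^{-d}\min\bigl(1,\ t\nu(B(x,\delta h))\bigr),\qquad x\in\R,
\]
and $p_t(x)\geq ch^{-d}$ for $|x|\leq\delta h$.
\end{lemma}

\begin{proof}
Let $\lambda\leq\nu$ be a symmetric measure with $t|\lambda|\leq2$. Define $g$
like $p_t$, with $\nu-\lambda$ in place of $\nu$. The Fourier transform of $g$
lies between $e^{-t\Phi}$ and $e^{4-t\Phi}$, so
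\[
  g(0)\geq c\int_{|h\xi|\leq1}e^{-t\Phi(\xi)}d\xi\geq ch^{-d},\qquad
  |\nabla g|\leq C\int|\xi|e^{-t\Phi(\xi)}d\xi\leq Ch^{-d-1}.
\]
Hence $g(z)\geq ch^{-d}$ for $|z|\leq\delta h$, with $c$ and $\delta$
independent of $\lambda$. Taking $\lambda=0$ settles the case
$|x|\leq\delta h$.

If $|x|>\delta h$, the ball $B=B(x,\delta h)$ is disjoint from $-B$, and
$\nu(B)<\infty$. Take $\lambda=\ind{B\cup(-B)}\,\nu/\max(1,t\nu(B))$. Then
$t\lambda(B)=\min(1,t\nu(B))$ and $t|\lambda|\leq2$. The term $n=1$ of
\eqref{eq:factor}, written for $\lambda$ and $g$ in place of $\bar\nu_r$ and
$\tilde p^{\,r}_t$, gives
\[
  p_t(x)\geq e^{-2}\,t\int_Bg(x-y)\,\lambda(dy)\geq ch^{-d}\,t\lambda(B).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lower}]
Let $h=t^{1/\alpha}<1$, so that \eqref{eq:S1} holds. For $|h\xi|\leq1$,
\[
  \Phi(\xi)\leq2H(h)=4h^{-2}\int_0^hs\,\nu(B(0,s)^c)\,ds\leq Ch^{-\alpha}=C/t .
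\]
Lemma \ref{lm:lower} and \eqref{eq:nubelow} with $r=\delta h$ give the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lowerlarge}]
Let $h=t^{1/\beta}>1$. In the proof of Theorem \ref{th:upperlarge} we derived
\eqref{eq:S1} from \eqref{eq:Phi} and \eqref{eq:Phismall} alone. For
$|h\xi|\leq1$ we have $t\Phi(\xi)\leq C|h\xi|^\beta\leq C$. Again Lemma
\ref{lm:lower} and \eqref{eq:nubelow} give the result.
\end{proof}

\section{Tempered stable processes}\label{sec:tempered}

Let $\mu$ be a finite symmetric measure on $\sph$ that satisfies \eqref{eq:mu}
and whose support spans $\R$. For $b>2-\alpha$ consider
\[
  \nu(ds\,d\theta)=s^{-1-\alpha}(1+s)^{-b}\,ds\,\mu(d\theta),
\]
which is tempered stable in the sense of J.~Rosi\'nski \cite{Ro}. Since
$1-\cos u\geq u^2/3$ for $|u|\leq1$,
\[
  \Phi(\xi)\geq c|\xi|^2\int_0^{\min(1,1/|\xi|)}s^{1-\alpha}\,ds
  \geq c\min\bigl(|\xi|^2,|\xi|^\alpha\bigr).
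\]
Thus Theorems \ref{th:upper} and \ref{th:upperlarge} apply with
$\qu(s)=(1+s)^{-b}$, $\eta=b$ and $\beta=2$.

The case $d=\gamma=\alpha=1$, $b=2$ shows that neither the last term of
\eqref{eq:large1} nor the $\eta$ in \eqref{eq:large2} can be deleted. Either
deletion would give $p_t(x)\leq C\min(t^{-1/2},t|x|^{-4})$ for all $t>1$.
Integrating over $x$ we would obtain $1\leq Ct^{-1/8}$, which fails for large
$t$.

\end{document}
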